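\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{method}{Hamilton's method}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\bbZ{\mathbb Z}
\newcommand\bbQ{\mathbb Q}
\newcommand\bbR{\mathbb R}
\newcommand\bbT{\mathbb T}
\newcommand\one{\mathbf 1}
\newcommand\ee{\mathbf e}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm d}
\newcommand\floor[1]{\lfloor#1\rfloor}
\DeclareMathOperator\osc{osc}
\DeclareMathOperator\Po{Po}
\DeclareMathOperator\Be{Be}
\DeclareMathOperator\Bin{Bin}

\begin{document}
\title{The Alabama paradox for arbitrary populations}
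\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under Hamilton's method of apportionment, a state may lose a seat when the
house is enlarged. Janson and Linusson found the asymptotic probability of
this for a given state, provided the population shares are linearly
independent over the rationals. We remove that assumption, and we determine
the joint distribution of the gains and losses of all states. The formulas
have one explicit term for each integer relation between the shares.

We also settle the two extremal problems posed by Janson and Linusson. For
linearly independent shares, the probability that some state loses a seat is
less than $1-2/e$, as they conjectured; for many states of random sizes it
tends to $1-\frac34\sinh1\approx0.1186$. For rational shares, the expected
number of losing states is not bounded by $1$: its supremum is at least $5/4$.
\end{abstract}

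\maketitle

\section{Introduction and main result}\label{Sintro}

A house of $n$ seats is to be divided among $m\ge2$ states, whose shares of
the population are $p_1,\dots,p_m>0$, with $\sum_ip_i=1$. The quotas $np_i$
have to be rounded to integers with sum $n$. One of the oldest ways of doing
so is the following; see \cite{BY} for its history.

\begin{method}
State $i$ first receives $\floor{np_i}$ seats. The seats left over are handed
out, at most one to a state, in decreasing order of the fractional parts
$\{np_i\}$.
\end{method}

Let $s(n)\in\bbZ^m$ be the resulting allocation, and put
$\Delta(n):=s(n+1)-s(n)$. A coordinate of $\Delta(n)$ can equal $-1$, though
it cannot be smaller. This is the \emph{Alabama paradox}. For instance,
populations $7,7,2$ give $s(3)=(1,1,1)$ and $s(4)=(2,2,0)$.

Janson and Linusson \cite{JL} studied the limiting frequency $q_i$ of the
house sizes at which state $i$ loses a seat. Their main theorem says that if
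$p_1,\dots,p_m$ are linearly independent over $\bbQ$, then
\begin{equation}\label{jl}
q_i=\frac1m\E(D_i-1)_+,\qquad D_i:=\sum_{j\ne i}\floor{U_j+p_j-p_i},
\end{equation}
where the $U_j$ are independent and uniform on $[0,1]$, and
$x_+:=\max(x,0)$. Integer populations never satisfy the hypothesis, and
\eqref{jl} can fail without it. For general shares, \cite[Section 7.2]{JL}
sketches a proof that $q_i$ exists and that \eqref{jl} is approximately true
in the absence of short integer relations. Three problems are left open in
\cite{JL}.
\begin{enumerate}
\item Find exact formulas for all shares, rational ones included.
\item Prove the conjecture that, for linearly independent shares, the
probability that at least one state loses a seat is at most $1-2/e$.
\item Decide whether the expected number of losing states is at most $1$ for
all shares.
\end{enumerate}
Theorems \ref{Tmain}, \ref{Ttail} and \ref{T54} below answer these in turn.

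We know of no earlier progress on these problems. Janson \cite{J} used the same
model of a random house size to study the rounding errors $s_i(n)-np_i$.
Bradberry \cite{Br} treated the paradox geometrically, viewing $s(n)$ as a
nearest lattice point, as we shall do. Correcting a formula in \cite{Br},
McCune \cite{Mc} recently found the probability of the paradox for three
states of random sizes and a fixed house size.

For general shares, equal remainders cannot be ignored. We resolve them at
house size $n$ by a \emph{ranking} $w(n)$, which is a permutation of the
vector $(1,\dots,m)$; a state with a higher entry is preferred. The rankings
may be random. We speak of a \emph{tie rule} if $(w(n),w(n+1))$ has the same
distribution for all $n$, and let $(w,w')$ be a pair with this distribution.
This covers a fixed priority list, independent lots, and the convention in
\cite{JL} of drawing new lots while keeping states of equal size in a fixed
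order. The \emph{standard rule} is to draw one uniformly random ranking and
use it for all $n$.

We define a random vector $\Delta$ by
\begin{equation}\label{law}
\P(\Delta=d):=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\P(\Delta(n)=d).
\end{equation}
Thus $q_i=\P(\Delta_i<0)$. The number of losing states is
$X:=\#\{i:\Delta_i<0\}$.

The arithmetic of $p=(p_1,\dots,p_m)$ enters through its lattice of relations
\[
\Lambda:=\{a\in\bbZ^m:a\cdot p=0\}.
\]
For $a\in\bbZ^m$ we always write $\bar a:=\frac1m\sum_ja_j$ and
$b:=a-\bar a\one$, where $\one:=(1,\dots,1)$. Let $|b|$ be the Euclidean
norm, $\ee(x):=e^{2\pi\mathrm ix}$, and
\[
h_\beta(y):=\int_{[0,1]\cap[y,y+1]}\ee(\beta u)\dd u;
\qquad\text{in particular,}\quad h_0(y)=(1-|y|)_+.
\]
The contribution of a relation $a$ to $q_i$ is a twisted form of \eqref{jl}:
\begin{align}
Q_{i,a}(p)&:=\frac1m\E\biggl[\ee\Bigl(\sum_{j\ne i}b_jU_j\Bigr)
 \sum_{\ell=0}^{D_i-2}\ee(\ell\bar a)\biggr]\label{Q}\\
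&\phantom:=\frac1m\sum_{k=2}^{m-1}\sum_{\ell=0}^{k-2}\ee(\ell\bar a)\,
 [\zeta^k]\prod_{j\ne i}\sum_{v=-1}^1h_{b_j}(v+p_i-p_j)\zeta^v.\label{Q2}
\end{align}
Here empty sums are $0$, and $[\zeta^k]$ extracts the coefficient of
$\zeta^k$; the second line follows from the independence of the $U_j$. For
the joint distribution we need, for $z\in\bbR^m$,
\begin{multline}\label{G}
G_a(z):=\frac1m\sum_i\prod_{k\ne i}h_{b_k}(z_i-z_k)\\
+\frac1m\sum_{i\ne j}\int_{[z_i-1,z_i]\cap[z_j,z_j+1]}
 \ee\bigl(b_j(t-z_j)\bigr)\prod_{k\ne i,j}h_{b_k}(t-z_k)\dd t,
\end{multline}
where the second sum is over ordered pairs.

\begin{theorem}\label{Tmain}
Let $p_1,\dots,p_m$ be any positive numbers with sum $1$. The limits
\eqref{law} exist for every tie rule. For the standard rule,
\begin{equation}\label{mainq}
q_i=\lim_{\eps\downarrow0}\sum_{a\in\Lambda}e^{-\eps|b|^2}Q_{i,a}(p),
\end{equation}
and, for every $d\in\bbZ^m$ with $\sum_jd_j=1$,
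\begin{equation}\label{maind}
\P(\Delta=d)=\lim_{\eps\downarrow0}\sum_{a\in\Lambda}e^{-\eps|b|^2}G_a(p-d).
\end{equation}
For an arbitrary tie rule, put $p^\eps:=p+\eps(w'-w)$. Then, with the same
$\Lambda$,
\begin{equation}\label{mainw}
q_i=\lim_{\eps\downarrow0}\sum_{a\in\Lambda}e^{-\eps^4|b|^2}
\E\bigl[\ee(-\eps\,b\cdot w)\,Q_{i,a}(p^\eps)\bigr],
\end{equation}
and $\P(\Delta=d)$ is obtained on replacing $Q_{i,a}(p^\eps)$ by
$G_a(p^\eps-d)$. All the series converge absolutely for small $\eps>0$.
\end{theorem}

For linearly independent shares $\Lambda=\{0\}$. Then \eqref{mainq} reduces
to \eqref{jl}, while \eqref{maind} gives the whole distribution,
$\P(\Delta=d)=G_0(p-d)$.

\begin{example}
Let $m=5$ and $d=(1,1,1,-1,-1)$, and let $p$ tend to
$(\frac13,\frac13,\frac13,0,0)$ through linearly independent vectors. Only
the six integrals in \eqref{G} with $j\le3<i$ survive, and
$\P(\Delta=d)\to\frac65\int_0^{1/3}t(\frac13-t)^2\dd t=\frac1{810}$.
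This agrees with \cite[Example 7.1]{JL}.
\end{example}

\begin{remark}
The formula \eqref{jl} can be evaluated in polynomial time. One cannot expect
this of a formula valid for all rational shares, since computing $q_i$ is then
\#P-hard; see Proposition \ref{Phard}.
\end{remark}

Sections \ref{Sfurther} and \ref{Saverage} contain the remaining main
statements. Theorem \ref{Tmain} is proved in Section \ref{Spf}, and the other
results in Sections \ref{Spf2} and \ref{Spf3}. Section \ref{Scomments} treats
computational complexity and lists what remains open.

\section{Further results}\label{Sfurther}

Our first application proves the conjecture of Janson and Linusson, together
with the corresponding bound for any number of simultaneous losses.

\begin{theorem}\label{Ttail}
Let $p_1,\dots,p_m$ be linearly independent over $\bbQ$, and let
$S:=\sum_jI_j$, where $I_j\sim\Be(p_j)$ are independent Bernoulli variables.
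For every $k\ge1$,
\begin{equation}\label{tail}
\P(X\ge k)\le\P(S\ge k+1)-\frac{k+1}m\P(S=k+1)<\P\bigl(\Po(1)\ge k+1\bigr),
\end{equation}
and the Poisson tail on the right is the least bound valid for all $m$ and
all such $p$. In particular, $\P(X\ge1)<1-2/e$. More precisely,
\begin{equation}\label{exact}
\P(X\ge1)=\P(S\ge2)-\frac2m\P(S=2)-J(p),
\end{equation}
where, summing over ordered triples of distinct indices,
\begin{equation}\label{J}
J(p):=\frac1m\sum_{i,j,k}\int_0^{\min(p_i,p_j,p_k)}(p_k-t)
\prod_{l\ne i,j,k}\bigl(1-|p_l-t|\bigr)\dd t.
\end{equation}
\end{theorem}

Rational shares behave differently. In \cite[Proposition 7.4]{JL}, examples
with states of two sizes bring $\E X$ arbitrarily close to $1$ from below.
To pass $1$, we make seats move from small to large states by way of states
of an intermediate size.

\begin{theorem}\label{T54}
For every $\eps>0$ there are an integer $m$ and rational shares
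$p_1,\dots,p_m$ such that $\E X>\frac54-\eps$ under every tie rule.
\end{theorem}

Large departures from the independent case require short relations. The next
result makes \cite[Remark 1.2]{JL} quantitative and extends it to the joint
distribution.

\begin{theorem}\label{Terror}
Let $A>0$, and suppose that every nonzero $a\in\Lambda$ has
$\max_j|a_j|\ge A$. Under any tie rule, the total variation distance between
the distribution of $\Delta$ and the distribution $d\mapsto G_0(p-d)$ is at
most $17m^{3/2}/A$. In particular, \eqref{jl} and \eqref{exact} hold up to an
error of at most this size.
\end{theorem}

When $\Lambda$ has rank one, \eqref{Q2} shows that \eqref{mainq} is
$Q_{i,0}(p)$ plus a finite combination of series
$\sum_{k\ne0}\ee(k\theta)k^{-r}$, that is, of periodic Bernoulli polynomials.
For three states the outcome is short. Let $B(x):=\{x\}^2-\{x\}+\frac16$.

\begin{corollary}\label{C3}
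Let $m=3$, $p_1\ge p_2\ge p_3$ and $r_j:=p_j-p_3$. Under the standard rule,
\begin{equation}\label{three}
q_3=\frac13\lim_{\eps\downarrow0}\sum_{a\in\Lambda}e^{-\eps|b|^2}
(-1)^{a_1+a_2+a_3}\,\frac{\sin\pi b_1r_1}{\pi b_1}\,
\frac{\sin\pi b_2r_2}{\pi b_2},
\end{equation}
where a quotient with $b_j=0$ means $r_j$. If $\Lambda=\bbZ a$ and
$b_1b_2\ne0$, then
\begin{equation}\label{three1}
q_3=\frac{r_1r_2}3+\frac{B(\bar a-b_2r_2)-B(\bar a)}{3b_1b_2}.
\end{equation}
\end{corollary}

For example, if $p_1=p_2$ is irrational, then $q_3=r_1/3$, whereas \eqref{jl}
would give $r_1^2/3$. If $p=(1-4x,3x,x)$ with $x<\frac1{10}$ irrational, then
$q_3=x$, whereas \eqref{jl} would give $\frac23x(1-5x)$.

\section{Average probability of the paradox}\label{Saverage}

Now let $p$ be uniformly distributed on the simplex. Its coordinates are
almost surely linearly independent over $\bbQ$. It is shown in
\cite[Section 3]{JL} that the average of $\E X$ converges as $m\to\infty$, to
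a limit that is numerically $0.1232$ and has no known closed form. The
probability that the paradox occurs at all turns out to have a simple limit.

\begin{theorem}\label{Tavg}
For uniformly random shares, as $m\to\infty$,
\[
\P(X\ge1\mid p)\longrightarrow1-\tfrac34\sinh1\approx0.1186
\]
in probability and in mean.
\end{theorem}

\section{Proof of Theorem \ref{Tmain}}\label{Spf}

We write $\Delta(n)$ as a function evaluated along a rotation of a torus, and
then compute Fourier coefficients. Equidistribution on a subgroup, as in Lemma
\ref{Lorbit}, is also the idea of the sketch in \cite[Section 7.2]{JL}.

Let $\osc x:=\max_jx_j-\min_jx_j$, and let $\delta_k$ be the $k$th unit
vector. Floors and inequalities for vectors are taken coordinatewise. Call
$s\in\bbZ^m$ an \emph{$n$-rounding} of $y\in\bbR^m$ if $\sum_js_j=n$ and
$\osc(y-s)\le1$. Call $y$ \emph{generic} if $y_j-y_k\notin\bbZ$ whenever
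$j\ne k$.

\begin{lemma}\label{Lround}
Every $y\in\bbR^m$ has an $n$-rounding for every $n\in\bbZ$. Each such
rounding $s$ has the following properties.
\begin{enumerate}
\item[(i)] It minimizes $\osc(y-s)$ among integer vectors with sum $n$. It is
the only $n$-rounding if $\osc(y-s)<1$, and hence if $y$ is generic.
\item[(ii)] For every $u\in\bbR$, either $s\le\floor{y+u\one}$ or
$s\ge\floor{y+u\one}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=y-s$. An integer vector with sum $n$ that minimizes $|x|$ is a
rounding, since $x_j-x_k>1$ would make $s+\delta_j-\delta_k$ closer to $y$.

If $s'\ne s$ has the same sum, then $s'_j\le s_j-1$ and $s'_k\ge s_k+1$ for
some $j,k$. Hence $\osc(y-s')\ge2-\osc x$, which gives (i). If (ii) fails,
then $s_j<\floor{y_j+u}$ and $s_k>\floor{y_k+u}$ for some $j,k$. This means
$x_j\ge1-u$ and $x_k<-u$, contradicting $\osc x\le1$.
\end{proof}

For generic $y$, denote the $n$-rounding by $R_n(y)$. It is locally constant,
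and therefore depends only on the integers $\floor{y_j-y_k}$. We have
\begin{equation}\label{ham}
s(n)=R_n\bigl(np+\eps w(n)\bigr)\qquad\text{for all small }\eps>0.
\end{equation}
Indeed, $x=np-s(n)$ satisfies $x_j-x_k\le1$. Equality occurs only if $k$ has
won a tie against $j$, and then $w_k(n)>w_j(n)$.

Put $\Gamma:=\{k\in\bbZ^m:\sum_jk_j=0\}$, and let $\lambda$ be the Haar
probability measure on the torus $\bbT:=\bbR^m/(\bbR\one+\Gamma)$. By Lemma
\ref{Lround}, the set $V:=\{x\in\bbR^m/\bbR\one:\osc x\le1\}$ is a fundamental
domain for $\bbT$, up to a null set. Normalizing the smallest coordinate to be
$0$ splits $V$ into $m$ unit cubes. Hence $\lambda$ is the distribution of the
point $x$ obtained as follows:
\begin{equation}\label{haar}
\begin{gathered}
\text{choose $i$ uniformly, put $x_i=0$, and let}\\
\text{the other $x_j$ be independent and uniform on $[0,1]$.}
\end{gathered}
\end{equation}

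The function $\Phi_p(y):=R_1(y+p)-R_0(y)$ is well defined $\lambda$-almost
everywhere on $\bbT$. If each of $w,w'\in\bbR^m$ has distinct coordinates,
then
\[
\Phi^{w,w'}(y):=\lim_{\eps\downarrow0}
\bigl(R_1(y+p+\eps w')-R_0(y+\eps w)\bigr)
\]
is defined everywhere on $\bbT$. It depends only on the orderings of the
coordinates of $w$ and of $w'$, and on the integers
\begin{equation}\label{floors}
\floor{y_j-y_k},\qquad\floor{y_j-y_k+p_j-p_k}\qquad(1\le j,k\le m).
\end{equation}
(These also tell which of the differences are integers, since both $(j,k)$
and $(k,j)$ occur.) With $y^{(n)}:=n(p-\delta_1)$, equation \eqref{ham} gives
\begin{equation}\label{orbit}
\Delta(n)=\Phi^{w(n),w(n+1)}(y^{(n)}).
\end{equation}

The characters of $\bbT$ are $\chi_c(y):=\ee(c\cdot y)$, where $\sum_jc_j=0$
and all $c_j-c_k$ are integers. Let $H$ be the closed subgroup of $\bbT$
generated by $p-\delta_1$. Let $Y$ be Haar distributed on $H$ and independent
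of $(w,w')$.

\begin{lemma}\label{Lorbit}
The limits \eqref{law} exist, and $\Delta$ is distributed as
$\Phi^{w,w'}(Y)$. The map $a\mapsto\chi_b$ is a bijection from $\Lambda$ onto
the set of characters that are trivial on $H$.
\end{lemma}

\begin{proof}
The averages $N^{-1}\sum_{n\le N}\chi(y^{(n)})$ tend to $1$ if $\chi$ is
trivial on $H$, and to $0$ otherwise. By Weyl's criterion, $(y^{(n)})$ is
equidistributed in $H$.

The preimage of $H$ in $\bbR^m$ is a closed subgroup, and thus a discrete
union of translates of a linear subspace. On each translate, each affine
function inside a floor in \eqref{floors} is either constant or almost
everywhere non-integral. So, for fixed rankings, the restriction of
$\Phi^{w,w'}$ to $H$ is locally constant at almost every point of $H$. The
first assertion follows from \eqref{orbit} by summing over the finitely many
pairs of rankings.

A character $\chi_c$ is trivial on $H$ if and only if $c\cdot p-c_1\in\bbZ$.
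In that case $a:=c-(c\cdot p)\one$ belongs to $\Lambda$ and has $b=c$.
Conversely, if $a\in\Lambda$, then
\begin{equation}\label{bp}
b\cdot p=-\bar a,
\end{equation}
so $b\cdot p-b_1=-a_1\in\bbZ$, and $a=b-(b\cdot p)\one$ is determined by $b$.
\end{proof}

\begin{lemma}\label{Lcoef}
For every vector of shares $p$, every $a\in\bbZ^m$ and every $d\in\bbZ^m$
with sum $1$,
\[
\int_{\{\Phi_p=d\}}\chi_b\dd\lambda=G_a(p-d),\qquad
\int_{\{(\Phi_p)_i<0\}}\chi_b\dd\lambda=Q_{i,a}(p).
\]
\end{lemma}

\begin{proof}
For the first integral, use \eqref{haar} and condition on the chosen index
$i$. Put $z=p-d$. Almost surely $R_0(x)=0$, so $\Phi_p(x)=d$ means that
$\osc(x+z)\le1$. Let $t:=\min_k(x_k+z_k)$; this minimum is almost surely
attained at a single index $j$. The event becomes
\[
x_j=t-z_j,\qquad x_k\in[t-z_k,\,t-z_k+1]\quad\text{for all }k.
\]
For $k\ne i,j$, integration over $x_k$ gives the factor $h_{b_k}(t-z_k)$. If
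$j=i$, then $t=z_i$, and we obtain the first sum in \eqref{G}. If $j\ne i$,
take $t$ as the variable of integration in place of $x_j$. The condition
$x_j\in[0,1]$ reads $t\in[z_j,z_j+1]$, and the condition for $k=i$ reads
$t\in[z_i-1,z_i]$. This gives the second sum.

For the second integral, $i$ is the given state. Represent a generic point of
$V$ by a vector with $x_i=0$, so that all $|x_j|<1$, and put
\[
U_j:=\{x_j\}\quad(j\ne i),\qquad
L:=\#\{j:x_j<x_i\}=-\sum_j\floor{x_j-x_i}.
\]
The condition $\osc x\le1$ says exactly that the negative coordinates are
those with the $L$ largest values of $U_j$. Up to null sets, $x\mapsto(U,L)$
is therefore a bijection from $V$ onto $[0,1]^{m-1}\times\{0,\dots,m-1\}$,
and it is piecewise a translation. Hence, under $\lambda$, the variables
$U_j$ and $L$ are independent and uniform. Since $\ee(-b_j)=\ee(\bar a)$ for
all $j$,
\begin{equation}\label{chi}
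\chi_b(x)=\ee\Bigl(\sum_{j\ne i}b_jU_j\Bigr)\ee(L\bar a).
\end{equation}
Let $d=\Phi_p(x)$ and $x'=x+p-d$. The number
$L':=-\sum_j\floor{x'_j-x'_i}$ also lies in $\{0,\dots,m-1\}$. For $j\ne i$,
\[
\floor{x'_j-x'_i}=\floor{x_j}+\floor{U_j+p_j-p_i}-d_j+d_i,
\]
and summation gives $L'=L-D_i+1-md_i$. Consequently
\begin{equation}\label{crit}
d_i<0\iff L\le D_i-2.
\end{equation}
Together with \eqref{chi}, this yields \eqref{Q}.
\end{proof}

The criterion \eqref{crit} is due to Janson and Linusson
\cite[Section 4]{JL}. We note for later use that its derivation requires only
that state $i$ is not tied with another state, before or after the step.

\begin{proof}[Proof of Theorem \ref{Tmain}]
Existence was shown in Lemma \ref{Lorbit}. Let $Z$ be independent of
$(Y,w,w')$, with independent centred normal coordinates of variance
$1/(2\pi^2)$, so that $\E\ee(c\cdot Z)=e^{-|c|^2}$. Fix $\sigma>0$ and
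$v\in\bbR^m$. By Lemma \ref{Lorbit}, $\E\chi(Y+v+\sigma Z)$ vanishes unless
$\chi=\chi_b$ with $a\in\Lambda$, and then it equals
$e^{-\sigma^2|b|^2}\ee(b\cdot v)$. These numbers are absolutely summable,
because the vectors $b$ are distinct points of a lattice. By Fourier
inversion, for every Borel set $\mathcal A\subseteq\bbT$,
\begin{equation}\label{poisson}
\P(Y+v+\sigma Z\in\mathcal A)=\sum_{a\in\Lambda}e^{-\sigma^2|b|^2}
\ee(-b\cdot v)\int_{\mathcal A}\chi_b\dd\lambda.
\end{equation}

As $\sigma\downarrow0$, we have $\Phi_p(Y+\sigma Z)\to\Phi^{Z,Z}(Y)$ almost
surely. The coordinates of $Z$ are in uniformly random order, so the limit is
distributed as $\Delta$ under the standard rule. Now \eqref{mainq} and
\eqref{maind} follow from Lemma \ref{Lcoef} and \eqref{poisson} with $v=0$
and $\sigma^2=\eps$.

For a general tie rule, $p^\eps$ is a vector of shares when $\eps$ is small,
and
\[
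\Phi_{p^\eps}(Y+\eps w+\eps^2Z)
=R_1\bigl(Y+p+\eps(w'+\eps Z)\bigr)-R_0\bigl(Y+\eps(w+\eps Z)\bigr).
\]
This tends almost surely to $\Phi^{w,w'}(Y)$. Condition on $(w,w')$, apply
\eqref{poisson} with $v=\eps w$ and $\sigma=\eps^2$, and use Lemma
\ref{Lcoef} for $p^\eps$. We obtain \eqref{mainw} and its analogue for
$\P(\Delta=d)$.
\end{proof}

\section{Proofs of the further results}\label{Spf2}

\begin{proof}[Proof of Theorem \ref{Ttail}]
Here $\Lambda=\{0\}$, so $H=\bbT$. We may thus take $\Delta=R_1(x+p)$, with
$x$ as in \eqref{haar}. Condition on the chosen index $i$, and put
$\xi:=\floor{x+p}$ and $S':=\sum_j\xi_j$. Then $\xi_i=0$, while the other
$\xi_j\sim\Be(p_j)$ are independent. Thus $S'$ is distributed as $S-I_i$.

By Lemma \ref{Lround}(ii), the vectors $\Delta$ and $\xi$ are comparable. If
$S'\le1$, then $\Delta\ge\xi\ge0$, and $X=0$. If $S'\ge2$, then
$\Delta\le\xi$, so the positive coordinates of $\Delta$ have sum at most
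$S'$, and $1=\sum_j\Delta_j\le S'-X$. In both cases $X\le(S'-1)_+$. Averaging
over $i$ gives
\[
\P(X\ge k)\le\frac1m\sum_i\P(S-I_i\ge k+1)
=\P(S\ge k+1)-\frac{k+1}m\P(S=k+1).
\]

Hoeffding \cite[Theorems 4 and 5]{Ho} proved that if $S$ is a sum of $N$
independent indicators and $k\ge\E S$ is an integer, then
$\P(S\le k)\ge\P(\Bin(N,\E S/N)\le k)$. In our case $\E S=1$. Adding
indicators that vanish identically and letting $N\to\infty$, we get
$\P(S\ge k+1)\le\P(\Po(1)\ge k+1)$. The second inequality in \eqref{tail} is
strict because $\P(S=k+1)>0$ when $k<m$, while its left side is $0$ when
$k\ge m$.

By \cite[Corollary 2.4]{JL}, there is a sequence of linearly independent
vectors of shares along which $\E X\to1/e$. Since
$\E X=\sum_{k\ge1}\P(X\ge k)$ and $\sum_{k\ge1}\P(\Po(1)\ge k+1)=1/e$, each
of the bounds \eqref{tail} is approached along that sequence.

For \eqref{exact}, it remains to show that $\P(S'\ge2,\,X=0)=J(p)$. Condition
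on $i$ again. The event $X=0$ means that $\Delta=\delta_k$ for some $k$. Put
$x':=x+p-\delta_k$ and $t:=\max_lx'_l-1$, and let $j$ be the almost surely
unique index of the maximum. Then $\Delta=\delta_k$ is equivalent to
\begin{equation}\label{window}
x'_l\in[t,t+1]\qquad\text{for all }l.
\end{equation}
Assume this. If $S'\ge2$, then $\xi_l=1$ for some $l\ne k$, so almost surely
$t>0$. Conversely, let $t>0$. Then $x'_k>0$, so $\xi_k=1$. Also
$x'_j>1>x'_k$, so $j\ne k$ and $\xi_j=1$. Hence $S'\ge2$, and $i,j,k$ are
distinct.

We therefore integrate the probability of \eqref{window} over $t>0$, with
$x_j=1+t-p_j$. The condition $x_j\le1$ requires $t\le p_j$, and
\eqref{window} for $l=i$ requires $t\le p_i$. For $l=k$, condition
\eqref{window} has probability $(p_k-t)_+$, and for $l\ne i,j,k$ it has
probability $1-|p_l-t|$. Summing over $j,k$ and averaging over $i$ gives
\eqref{J}.
\end{proof}

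\begin{proof}[Proof of Theorem \ref{T54}]
Let $\nu$ be a large integer, $K:=\nu^2$ and $M:=\nu^3$. Choose distinct
primes $\pi_1,\dots,\pi_M$ with $\sum_j1/\pi_j\le1$. Take $K$ \emph{large}
states of population $3$, $K$ \emph{medium} states of population $1$, and $M$
\emph{small} states of populations $1/\pi_1,\dots,1/\pi_M$. The shares are
rational, and the total population $T$ satisfies $4K<T\le4K+1$. With
$\Pi:=\prod_j\pi_j$, the distribution of $\Delta(n)$ has the integer period
$T\Pi$.

Let $k$ be uniform on $\{1,\dots,\Pi\}$. We show that the expected number of
losses at house sizes in $[Tk,T(k+1))$ is at least $5K-O(\nu^{3/2})$. This
gives $\E X\ge\frac54-O(\nu^{-1/2})$, as required.

For an integer $n$ and a real $u$, put
\[
F(n,u):=\sum_i\bigl(\floor{np_i+u}-np_i\bigr).
\]
By Lemma \ref{Lround}(ii), however ties are resolved,
\begin{equation}\label{l1}
\sum_i\bigl|s_i(n)-\floor{np_i+u}\bigr|=|F(n,u)|.
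\end{equation}
Moreover, $s(n)\le\floor{np+u\one}$ if $F(n,u)>0$, and the opposite
inequality holds if $F(n,u)<0$.

\emph{Step 1: the contribution of the small states.}
Let $F_0(n,u)$ be the part of $F(n,u)$ that comes from the small states. Let
$\theta,u_0\in\bbR$ be non-random, and let $n,u$ be functions of $k$ with
$|n-T(k+\theta)|\le1$ and $|u-u_0|\le2/T$. We claim that, uniformly,
\begin{equation}\label{small}
\E\bigl|F_0(n,u)-M(u_0-\tfrac12)\bigr|=O(\nu^{3/2}).
\end{equation}
Put $y_j:=(k+\theta)/\pi_j$ and $\Sigma(v):=\sum_j(\floor{y_j+v}-y_j)$. By
the Chinese remainder theorem, the $y_j$ are independent modulo $1$, and
$y_j$ is uniform on $\pi_j$ equally spaced points of the circle. For fixed
$v$, the terms of $\Sigma(v)$ are thus independent, with variances at most
$1$ and means within $1/\pi_j$ of $v-\frac12$. Hence
$\E|\Sigma(v)-M(v-\frac12)|\le\sqrt M+1$. The quota of the $j$th small state
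differs from $y_j$ by at most $1/(T\pi_j)$, so
\[
\Sigma(u_0-3/T)-1\le F_0(n,u)\le\Sigma(u_0+3/T)+1.
\]
Since $M/T=O(\nu)$, this proves \eqref{small}.

\emph{Step 2: losses of the small states.}
For $\theta_0\in\{\frac16,\frac12,\frac56\}$, let
$n^\pm:=\floor{T(k+\theta_0\pm3/\nu)}$, and let $n$ be one of these six
numbers. The $2K$ large and medium states contribute more than $-K$ to
$F(n,\frac12+\frac2\nu)$, and less than $K$ to $F(n,\frac12-\frac2\nu)$. By
\eqref{small}, the small states contribute $2K$ and $-2K$ respectively, up to
errors of mean absolute value $O(\nu^{3/2})$. By Markov's inequality, with
probability $1-O(\nu^{-1/2})$ we have, for all six $n$ and all $i$,
\[
\floor{np_i+\tfrac12-\tfrac2\nu}\le s_i(n)\le\floor{np_i+\tfrac12+\tfrac2\nu}.
\]
At $n^\pm$, the medium quotas are $k+\theta_0\pm3/\nu+O(\nu^{-2})$, and the
large quotas are three times as much. For large $\nu$, all of these are at
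distance more than $2/\nu$ from $\bbZ+\frac12$. On the event above they are
therefore rounded to the nearest integer.

It follows that from $n^-$ to $n^+$ each large state has a net gain of one
seat. Each medium state has a net gain of one seat if $\theta_0=\frac12$, and
of none otherwise. The house grows by only $O(\nu)$ seats. So, over the three
disjoint intervals $[n^-,n^+]$, the small states give up at least
$K+2K+K-O(\nu)$ seats. Their expected number of losses is thus at least
$4K-O(\nu^{3/2})$.

\emph{Step 3: losses of the medium states.}
Let $n_1$ be the largest integer less than $T(k+\frac12)$, and $n_2$ the
smallest integer greater than it. For $n\in\{n_1,n_2\}$ write
$n/T=k+\frac12+\eta$, so that $0<|\eta|\le1/T$, and take $u:=\frac12-2\eta$.
Then $\floor{np_i+u}$ equals $\floor{k+1-\eta}$ for a medium state and
$\floor{3k+2+\eta}$ for a large one. These two integers have sum $4k+2$,
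whatever the sign of $\eta$. Hence the large and medium states contribute
$-4K\eta\in[-1,1]$ to $F(n,u)$, and \eqref{small} gives
$\E|F(n,u)|=O(\nu^{3/2})$.

By \eqref{l1}, the medium states together hold $K(k+1)$ seats at $n_1$ and
$Kk$ seats at $n_2$, up to errors of mean absolute value $O(\nu^{3/2})$.
Their expected number of losses is therefore at least $K-O(\nu^{3/2})$.
Adding this to the result of Step 2 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Terror}]
We replace the normal perturbation in Section \ref{Spf} by one whose Fourier
transform has compact support, a classical smoothing device. For
$a\in\Lambda$, \eqref{bp} gives $|\bar a|\le\max_j|b_j|$. Hence
$\max_j|b_j|\ge A/2$ if $a\ne0$.

Let $\phi(\beta):=2A^{-1/2}\cos(2\pi\beta/A)$ for $|\beta|\le A/4$, and
$\phi(\beta):=0$ otherwise. Then $\|\phi\|_2=1$. Let $Z$ be independent of
$(Y,w,w')$, with independent coordinates of density
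$|\int\phi(\beta)\ee(\beta z)\dd\beta|^2$. By Plancherel's theorem,
$\E\ee(\beta Z_j)=0$ for $|\beta|\ge A/2$, and
$\E Z_j^2=\|\phi'\|_2^2/(4\pi^2)=A^{-2}$. By Lemma \ref{Lorbit}, every
nontrivial character has mean $0$ at $Y+Z$, so $Y+Z$ has distribution
$\lambda$. Since $(\osc Z)^2\le2|Z|^2$, we also have
$\kappa:=\E\osc Z\le\sqrt{2m}/A$.

Define $\gamma(y):=1-\min_{k\in\Gamma}\osc(y-k)$ on $\bbT$. Then
$\gamma(y+z)\le\gamma(y)+\osc z$. By \eqref{haar} and Lemma \ref{Lround}(i),
$\lambda(\gamma\le t)\le mt$ for $t\ge0$. Independence and Markov's
inequality give
\[
\tfrac12\P(\gamma(Y)\le t)\le\P\bigl(\gamma(Y)\le t,\ \osc Z\le2\kappa\bigr)
\le m(t+2\kappa).
\]
Conditioning on $Z$, we deduce $\P(\gamma(Y)\le\osc Z)\le6m\kappa$. The same
holds for $Y+p-\delta_1$, which is also Haar distributed on $H$. Outside
these two events, Lemma \ref{Lround}(i) shows that the $0$-rounding of $Y$
and the $1$-rounding of $Y+p$ are unique, and unchanged by adding $Z$. Thus
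\[
\P\bigl(\Phi^{w,w'}(Y)\ne\Phi_p(Y+Z)\bigr)\le12m\kappa\le17m^{3/2}/A.
\]
The first assertion follows from Lemmas \ref{Lorbit} and \ref{Lcoef}. The
second follows because our derivations of \eqref{jl} and \eqref{exact} for
$\Phi_p$ under $\lambda$ apply to every $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
We have $D_3\le2$, with equality exactly when $U_j\ge1-r_j$ for $j=1,2$.
Hence
\[
3Q_{3,a}(p)=\prod_{j=1}^2\int_{1-r_j}^1\ee(b_ju)\dd u
=\prod_{j=1}^2\ee\Bigl(b_j-\frac{b_jr_j}2\Bigr)
\frac{\sin\pi b_jr_j}{\pi b_j}.
\]
For $a\in\Lambda$ we have $b_1+b_2=\bar a-a_3$ and, by \eqref{bp},
$b_1r_1+b_2r_2=-\bar a$. The product of the two exponentials is thus
$\ee(3\bar a/2)=(-1)^{a_1+a_2+a_3}$, and \eqref{three} follows from
\eqref{mainq}. If $b_1b_2\ne0$, the same identities give, for $k\ge1$,
\[
Q_{3,ka}(p)+Q_{3,-ka}(p)
=\frac{\cos2\pi k(\bar a-b_2r_2)-\cos2\pi k\bar a}{3\pi^2k^2b_1b_2}.
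\]
Now \eqref{three1} follows from $\sum_{k\ge1}k^{-2}\cos2\pi kx=\pi^2B(x)$.
\end{proof}

\section{Proof of the result on the average probability}\label{Spf3}

\begin{proof}[Proof of Theorem \ref{Tavg}]
As in \cite[Section 6]{JL}, write $p_l=\tau_l/(\tau_1+\dots+\tau_m)$, where
$\tau_1,\tau_2,\dots$ are independent standard exponential variables. Put
$v_l:=mp_l$. Almost surely, $\max_lp_l\to0$ and the empirical distribution of
$v_1,\dots,v_m$ converges to the standard exponential distribution. Fix such
an outcome.

Then $S$ converges in distribution to $\Po(1)$, so the first two terms on the
right of \eqref{exact} together tend to $1-2/e$. Substituting $t=x/m$ in
\eqref{J} gives
\[
J(p)=\int_0^m\frac1{m^3}\sum_{i,j,k}\one\{v_i>x,\,v_j>x\}\,(v_k-x)_+
\prod_{l\ne i,j,k}\Bigl(1-\frac{|v_l-x|}m\Bigr)\dd x.
\]
Since the $v_l$ have average $1$, for every $x>0$ both
$\frac1m\#\{l:v_l>x\}$ and $\frac1m\sum_l(v_l-x)_+$ tend to $e^{-x}$, and
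$\frac1m\sum_l|v_l-x|\to2e^{-x}-1+x$. As $\max_l|v_l-x|/m\to0$, the product
tends to $\exp(1-x-2e^{-x})$, uniformly in $i,j,k$. Allowing repeated indices
changes the normalized sum by $O(1/m)$. So the integrand tends to
$\exp(1-4x-2e^{-x})$.

The integrand is at most $\exp(3-\frac1m\sum_l|v_l-x|)\le e^{4-x}$. By
dominated convergence and the substitution $y=e^{-x}$,
\[
J(p)\to e\int_0^1y^3e^{-2y}\dd y=\frac{3e}8-\frac{19}{8e}.
\]
Thus, almost surely,
\[
\P(X\ge1\mid p)\to1-\frac2e-\frac{3e}8+\frac{19}{8e}=1-\frac34\sinh1.
\]
Convergence in mean follows by boundedness.
\end{proof}

\section{Further comments}\label{Scomments}

\subsection{The cost of an exact answer}
For rational shares and the standard rule, $q_i$ is a rational number. It can
encode the density of a set of multiples, and thereby a hard counting problem.

\begin{proposition}\label{Phard}
Computing $q_i$ under the standard rule, from a list of integer populations
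written in binary, is \#P-hard.
\end{proposition}

\begin{proof}
Counting the independent sets of a graph is \#P-hard \cite{PB}. We reduce from
this problem by the familiar device of representing vertices by coprime
moduli. Let the graph have vertices $1,\dots,k$ and $m-1\ge1$ edges. Put
$F:=(k+m)!$ and
\[
c_v:=F+1+vF(F-1),\qquad 1\le v\le k.
\]
Then $c_v\equiv1\pmod F$ and $c_v\equiv2\pmod{F-1}$. A common prime factor of
two different $c_v$ would divide $F$ or the odd number $F-1$, so the $c_v$
are pairwise coprime.

Let $N:=\prod_vc_v$, and let $N_j:=c_uc_v$ if the $j$th edge is $uv$. Let
$\rho$ be the density of the integers divisible by no $N_j$. By the Chinese
remainder theorem,
\[
N\rho=\sum_{I\text{ independent}}\ \prod_{v\notin I}(c_v-1).
\]
This is congruent modulo $F-1$ to the number of independent sets. As
$F-1>2^k$, it suffices to recover the integer $N\rho$.

Put $C:=5mN$ and $\alpha:=C/(C+1)$, and define positive shares by
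\[
p_m:=\frac1m\Bigl(1-\alpha\sum_{j<m}\frac1{N_j}\Bigr),\qquad
p_j:=p_m+\frac\alpha{N_j}\quad(j<m).
\]
They have a common denominator with polynomially many digits. Let $D(n)$ be
the number of $j$ such that $(n\alpha,(n+1)\alpha]$ contains a multiple of
$N_j$, and define $L(n)\in\{0,\dots,m-1\}$ by
\[
L(n)\equiv n-\sum_{j<m}\floor{n\alpha/N_j}\pmod m.
\]
If $C+1$ divides neither $n$ nor $n+1$, then state $m$ is not tied at these
house sizes. In that case $L(n)$ and $D(n)$ are the numbers $L$ and $D_m$ in
the proof of Lemma \ref{Lcoef}, for $x=np-s(n)$. By \eqref{crit}, state $m$
then loses a seat exactly when $L(n)\le D(n)-2$.

Adding $(C+1)N$ to $n$ preserves $D(n)$ and increases $L(n)$ by $1$ modulo
$m$. So the density of the $n$ with $L(n)\le D(n)-2$ is $1/m$ times the mean
of $(D-1)_+=D-\one\{D\ge1\}$. The mean of $D$ is $\alpha\sum_j1/N_j$. Each
interval $(n\alpha,(n+1)\alpha]$ contains at most one integer, so the set
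$\{D\ge1\}$ has density $\alpha(1-\rho)$. The excluded $n$ have density
$2/(C+1)$, and we conclude that
\[
\Bigl|\frac{mq_m}\alpha-\sum_{j<m}\frac1{N_j}+1-\rho\Bigr|
\le\frac{2m}C=\frac2{5N}.
\]
Hence $N\rho$ is found from $q_m$ by rounding to the nearest integer.
\end{proof}

\subsection{What remains open}
Theorem \ref{T54} rules out $1$ as a general bound for $\E X$, but it does
not determine the supremum. We do not know whether $\E X$ is bounded
independently of $m$ under the standard rule. Nor do we know the supremum of
$\P(X\ge1)$ over all shares, or the best dependence on $m$ in Theorem
\ref{Terror}.

\end{document}
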